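\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ba}{\mathbf a}
\newcommand{\bt}{\mathbf t}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\eps}{\varepsilon}

\title[Distinctness of Shanks Fields]
{The Quadratic Fields Generated by the Shanks Sequence are Eventually Distinct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the fields $\QQ(\sqrt{f(g^n)}\,)$, $n=1,2,\ldots$, where $g\ge2$ is an integer and $f\in\ZZ[X]$ has a nonzero root of odd multiplicity. For separable $f$ of degree at least three, Banks and Shparlinski (2016) showed that a given field occurs $O(N^{0.739})$ times among $N$ consecutive values of $n$. We prove that, from an effectively computable point on, no field is ever repeated. We also show that any $k$ of these fields with large enough indices generate a field of degree $2^k$, and that the squarefree part of $f(g^n)$ lies in $[-S,S]$ for at most $S^{1/2+o(1)}$ values of $n$ in all.
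\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $g\ge 2$ and a nonzero polynomial $f\in\ZZ[X]$, and consider the sequence
$$
u(n)=f(g^n)\qquad(n\ge1).
$$
Our only assumption, in force throughout, is that
\begin{equation}\label{eq:hyp}
\text{$f$ has a nonzero complex root of odd multiplicity.}
\end{equation}
Without it, $f$ is a monomial times a square, and there are only finitely many fields $\QQ(\sqrt{u(n)}\,)$. The example $u(n)=(2^n+3)^2-8$ gives the fields of Shanks~\cite{Shan}.

Let $s(n)$ be the squarefree integer with $\QQ(\sqrt{u(n)}\,)=\QQ(\sqrt{s(n)}\,)$. For $M\ge0$, $N\ge1$ and squarefree $s$, write
$$
Q_u(M,N;s)=\left|\{n\in[M+1,M+N]:s(n)=s\}\right|.
$$
By Siegel's theorem each $s$ occurs only finitely often, so the problem is to obtain bounds that are uniform in $s$.

This problem was first studied by Luca and Shparlinski~\cite{LuSh}, by means of $S$-unit equations and the square sieve. Suppose that $f$ is separable of degree at least three with positive leading coefficient. Let $\alpha\in(\frac12,1)$ be such that $\ell-1$ has a prime factor of size at least $\ell^\alpha$ for a positive proportion of the primes $\ell$. The sieve bound of~\cite{LuSh} is $N^{3/(2+2\alpha)+o(1)}$, and Banks and Shparlinski~\cite[Theorem~1.1]{BaSh} sharpened it to
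\begin{equation}\label{eq:BS}
Q_u(M,N;s)\ll N^{1/(2\alpha)}(\log N)^{2-1/\alpha}.
\end{equation}
Under the Extended Riemann Hypothesis (ERH) they obtained $N^{1/(1+\alpha)+o(1)}$. The value $\alpha=0.677$ of Baker and Harman~\cite{BaHa} gives the exponent $0.73855\ldots$ in~\eqref{eq:BS}. Li~\cite{Li} has since raised $0.677$ to $0.679-\eps$, and a recent preprint of OpenAI~\cite{OAI} allows every $\alpha<1$. The resulting bound $N^{1/2+o(1)}$ is the most that these estimates can give.

We remove the dependence on $N$ altogether.

\begin{theorem}\label{thm:main}
There is an effectively computable integer $n_0=n_0(f,g)\ge1$ such that, for every $m>n_0$, the field $\QQ(\sqrt{u(m)}\,)$ is quadratic and differs from $\QQ(\sqrt{u(n)}\,)$ for all $n\ne m$. In particular, $Q_u(M,N;s)\le n_0$ for all $M,N,s$, and
$$
Q_u(M,N;s)\le1
$$
unless $s$ is one of the numbers $s(1),\ldots,s(n_0)$.
\end{theorem}

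Thus $N$ consecutive values of $n$ always give at least $N-n_0$ distinct quadratic fields, and they give exactly $N$ when $M\ge n_0$. Some exceptional $s$ must be allowed, as one sees from $f(X)=2+(X-g)(X-g^2)\cdots(X-g^k)$ with $k\ge3$ odd.

The fields are in fact independent, any fixed number at a time.

\begin{theorem}\label{thm:indep}
Let $k\ge1$. For every squarefree $s$, the number of tuples $n_1<\cdots<n_k$ for which $su(n_1)\cdots u(n_k)$ is a nonzero square is bounded in terms of $f$, $g$ and $k$ alone. Consequently,
$$
\left[\QQ\left(\sqrt{u(n_1)},\ldots,\sqrt{u(n_k)}\,\right):\QQ\right]=2^k
$$
whenever $n_1<\cdots<n_k$ and $n_1$ is sufficiently large in terms of $f$, $g$ and $k$.
\end{theorem}

Our proof does not make the last threshold effective, and we do not know whether it can be taken independent of $k$.

Banks and Shparlinski also estimated the sum
$$
\cQ_u(M,N;S)=\sum_{\substack{|s|\le S\\ s\text{ squarefree}}}Q_u(M,N;s).
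$$
Their unconditional bounds are nontrivial for $S\le N^{2\alpha/3-\eps}$, and under the ERH they obtained $S^{1/2}N^{1/(1+\alpha)+o(1)}$. All of these are superseded by the estimate $\cQ_u(M,N;S)\ll\min\{S,N\}$, which follows from Theorem~\ref{thm:main}. More is true.

\begin{theorem}\label{thm:av}
Uniformly in $M$ and $N$, we have
$$
\cQ_u(M,N;S)\le S^{1/2+o(1)}\qquad(S\to\infty).
$$
\end{theorem}

The exponent $\frac12$ comes from the Bombieri--Vinogradov theorem. It can be replaced by zero if one uses the Poisson--Dirichlet law for shifted primes, stated in \S\ref{sec:shifted}. This law was conjectured by Ford, Konyagin and Luca~\cite{FKL} and is Theorem~1.1 of~\cite{OAI}. Since that work is a preprint, we keep the law as an explicit hypothesis. It is used only for the next result.

\begin{theorem}\label{thm:avPD}
If the Poisson--Dirichlet law for shifted primes holds, then uniformly in $M$ and $N$ we have
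$$
\cQ_u(M,N;S)\le S^{o(1)}\qquad(S\to\infty).
$$
\end{theorem}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:indep} use no sieve. We expand the square root of $u(n_1)\cdots u(n_k)$ at the primes dividing $g$ and approximate it by a rational function. In one variable this is Runge's method, and our treatment of the signs at different primes is the idea behind Sprind\v zuk's decomposition theorem~\cite{Spr}; see also Bombieri~\cite{Bom} and D\`ebes~\cite{Deb}. Corvaja and Zannier~\cite{CoZa1} treat such expansions in several variables by the Subspace Theorem, ineffectively and for exponents of comparable size. In~\cite{CoZa2} they handle widely separated exponents in a particular equation with the help of Pad\'e approximations. In our problem the radicand is a product, so that differentiation with respect to a small variable introduces only a small denominator. This lets us apply Roth's lemma and Faltings' product theorem, and thereby cover all relative sizes of the exponents. For Lucas sequences, coincidences of square classes have been studied by other methods; see, for example, McDaniel and Ribenboim~\cite{McRi}.

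For Theorems~\ref{thm:av} and~\ref{thm:avPD} we adapt Linnik's large sieve argument for the least quadratic nonresidue. We use Heath-Brown's inequality~\cite{HB}, as is done in~\cite{BaSh}, and many primes $\ell$ with $\ell-1$ dividing one modulus, as in Erd\H os~\cite{Erd}.

\section{Preliminaries}

\subsection{General notation}

Implied constants may depend on $f$ and $g$, and on other parameters where we say so. The letters $\ell$ and $p$ denote primes, $v_p$ is the $p$-adic valuation, and $\tau_\ell$ is the order of $g$ modulo $\ell$.

By~\eqref{eq:hyp} we can write
\begin{equation}\label{eq:F}
f(X)=c_0X^{a}F(X)f_0(X)^2,
\end{equation}
where $c_0\in\QQ^*$, $a\in\{0,1\}$, $f_0\in\QQ[X]$, and $F\in\QQ[X]$ is separable of degree $d\ge1$ with $F(0)=1$. We fix an integer $b\ge1$ with $bF\in\ZZ[X]$.

For $\bX=(X_1,\ldots,X_r)$ and $\mu\in\ZZ_{\ge0}^r$, the symbols $\bX^\mu$, $\partial^\mu$ and $|\mu|=\sum\mu_j$ have their usual meanings. For a polynomial $R$, we let $\|R\|$ be the sum of the absolute values of its coefficients.

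Given a partition of $\{1,\ldots,r\}$ into nonempty blocks $J_1,\ldots,J_L$ and positive integers $d_1,\ldots,d_L$, the \emph{index} of $R\ne0$ at a point $\bx$ is
$$
\min\Bigl\{\sum_{h=1}^L\frac1{d_h}\sum_{j\in J_h}\nu_j\ :\ \partial^\nu R(\bx)\ne0\Bigr\}.
$$

\subsection{Auxiliary results}

\begin{lemma}\label{lem:red}
Let $k$ be even, and let $n_1,\ldots,n_k$ exceed a suitable effective constant depending on $f$ and $g$. If $u(n_1)\cdots u(n_k)$ is a square, then $F(g^{n_1})\cdots F(g^{n_k})$ is a square in $\QQ$.
\end{lemma}

\begin{proof}
For large $n$ we have $u(n)\ne0$, and $v_p(F(g^n))=0$ for all $p\mid g$. Put $A=g^{a(n_1+\cdots+n_k)}$. By~\eqref{eq:F}, the number $A\prod_iF(g^{n_i})$ is a nonzero square. Hence $v_p(A)$ is even for all $p\mid g$, so $A$ is a square.
\end{proof}

\begin{lemma}\label{lem:Baker}
We have $n\le c_1|s(n)|^{c_2}$ for all $n\ge1$, with effective constants $c_1,c_2$ depending on $f$ and $g$.
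\end{lemma}

\begin{proof}
B\'erczes, Evertse and Gy\H ory~\cite[Theorem~2.2]{BEG} prove the following. If $G\in\ZZ[X]$ is separable of degree $\nu\ge3$ and $s'\ne0$ is an integer, then the integer solutions of $G(x)=s'y^2$ satisfy
$$
\log\max\{1,|x|\}\le C(\nu)\max\{|s'|,\|G\|\}^{50\nu^4}
$$
with an explicit $C(\nu)$. We may assume that $u(n)\ne0$. By~\eqref{eq:F} we then have $bF(g^n)=s'y^2$ with integers $s',y$ and $0<|s'|\ll|s(n)|$. Write $n=3m+j$ with $0\le j\le2$, and take $G(X)=bF(g^jX^3)$ and $x=g^m$.
\end{proof}

\begin{lemma}\label{lem:basis}
Given positive reals $\lambda_1,\ldots,\lambda_k$, there are positive reals $\omega_1,\ldots,\omega_r$, linearly independent over $\QQ$, such that each $\lambda_i$ is a linear combination of them with positive integer coefficients.
\end{lemma}

\begin{proof}
Let $\beta=(\beta_1,\ldots,\beta_r)$ be a basis of the $\QQ$-span of the $\lambda_i$, and write $\lambda_i=\mathbf v_i\cdot\beta$ with $\mathbf v_i\in\QQ^r$. The open cone $\{\mathbf z\in\RR^r:\mathbf v_i\cdot\mathbf z>0\text{ for all }i\}$ contains $\beta$. It therefore contains a basis $\mathbf z_1,\ldots,\mathbf z_r$ of $\RR^r$ such that $\beta=\sum_j\omega_j\mathbf z_j$ with all $\omega_j>0$. After perturbing and rescaling, we may assume that the $\mathbf z_j$ are rational and that all $\mathbf v_i\cdot\mathbf z_j$ are integers. Then $\lambda_i=\sum_j(\mathbf v_i\cdot\mathbf z_j)\omega_j$. The $\omega_j$ are independent because their span contains $\beta_1,\ldots,\beta_r$.
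\end{proof}

The next lemma is Heath-Brown's quadratic large sieve~\cite[Theorem~1]{HB}, applied to the indicator function of a set.

\begin{lemma}\label{lem:HB}
For any set $\cA$ of odd squarefree integers in $[1,S]$, we have
$$
\sum_{\substack{q\le S\\ q\text{ odd squarefree}}}\Bigl|\sum_{s\in\cA}\Bigl(\frac sq\Bigr)\Bigr|^2\le S^{1+o(1)}|\cA|\qquad(S\to\infty).
$$
\end{lemma}

\subsection{Zero estimates}

\begin{lemma}\label{lem:two}
Suppose that a nonzero $G\in\ZZ[X_1,\ldots,X_r]$ vanishes at $(g^{t_1},\ldots,g^{t_r})$. Then there is a nonzero $\mathbf v\in\ZZ^r$ with $\max_j|v_j|\le\deg G$ and $g^{|\mathbf v\cdot\bt|}\le\|G\|$.
\end{lemma}

\begin{proof}
The polynomial $G$ has at least two monomials $\bX^\mu$. List them so that $\mu\cdot\bt$ is nonincreasing, and let $\mu,\mu'$ be the first two exponents. The first term is cancelled by the others, so $g^{\mu\cdot\bt}\le\|G\|g^{\mu'\cdot\bt}$. Take $\mathbf v=\mu-\mu'$.
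\end{proof}

For Theorem~\ref{thm:main} we need Roth's lemma in two variables; see~\cite[Lemma~6.3.7]{BoGu}. Here each variable forms its own block.

\begin{lemma}\label{lem:Roth}
Let $0<\sigma\le\frac12$, let $x_1,x_2$ be positive integers, and let $R\in\ZZ[X_1,X_2]$ be nonzero, of degree at most $d_j$ in $X_j$. If
$$
d_2\le\sigma d_1\qquad\text{and}\qquad\min_{j=1,2}d_j\log x_j\ge\sigma^{-1}(\log\|R\|+8d_1),
$$
then the index of $R$ at $(x_1,x_2)$ is at most $4\sqrt\sigma$.
\end{lemma}

For Theorem~\ref{thm:indep}, and only there, we need the arithmetic product theorem of Faltings~\cite[\S3]{Fal}.

\begin{lemma}\label{lem:prod}
For $r\ge2$ and $\eps>0$ there is a constant $C=C(r,\eps)$ with the following property. Suppose that there are $L\ge2$ blocks and that $d_h\ge Cd_{h+1}$ for $h<L$. Let $R\in\ZZ[X_1,\ldots,X_r]$ be nonzero, of total degree at most $d_h$ in the variables of $J_h$ for each $h$, and of index at least $\eps$ at $\bx\in\QQ^r$. Then for some $h$ there is a nonzero $G\in\ZZ[X_j:j\in J_h]$ with
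$$
G(\bx)=0,\qquad\deg G\le C,\qquad d_h\log\|G\|\le C(d_1+\log\|R\|).
$$
\end{lemma}

This form follows from the explicit version of Evertse~\cite[Theorems~1 and~2 and their Corollary]{Eve}. That result places $\bx$ on a product $Z_1\times\cdots\times Z_L$ of projective varieties, not all equal to their ambient spaces. Their degrees and the degree of their field of definition are $O_{r,\eps}(1)$, and $Z_h$ has height $O_{r,\eps}((d_1+\log\|R\|)/d_h)$. One obtains $G$ by specializing the Chow form of the union of the conjugates of a proper factor $Z_h$.

\subsection{Shifted primes}\label{sec:shifted}

Let $\kappa\ge2$ be an integer and let $\vartheta>0$. We call $(\kappa,\vartheta)$ \emph{admissible} if, as $z\to\infty$, there are $z^{1+o(1)}$ primes $\ell\le z$ for which
\begin{equation}\label{eq:adm}
\ell-1=vp_1\cdots p_\nu,\qquad v\le z^{1/3},\quad\nu\ge\kappa,\quad p_1,\ldots,p_\nu\ge z^\vartheta.
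\end{equation}

\begin{lemma}\label{lem:BV}
If $0<\eps<\frac14$ and $\kappa$ is sufficiently large in terms of $\eps$, then $(\kappa,(\frac12-\eps)/\kappa)$ is admissible.
\end{lemma}

\begin{proof}
Put $\vartheta=(\frac12-\eps)/\kappa$. Implied constants here may depend on $\eps$ and $\kappa$. Consider the pairs $(q,\ell)$ in which $q$ is a product of $\kappa$ distinct primes from $[z^\vartheta,2z^\vartheta]$ and $\ell\le z$ is a prime with $q\mid\ell-1$. If $m$ is a squarefree product of odd primes less than $z^\vartheta$, write the number of pairs with $m\mid\ell-1$ as
$$
\sum_q\pi(z;qm,1)=\frac{A}{\varphi(m)}+r_m,\qquad A=\operatorname{li}(z)\sum_q\frac1{\varphi(q)}\gg\frac z{(\log z)^{\kappa+1}}.
$$
For $m\le z^{\eps/2}$ the moduli $qm$ are distinct and are $O(z^{1/2-\eps/2})$. The Bombieri--Vinogradov theorem thus gives $\sum_{m\le z^{\eps/2}}|r_m|\ll z(\log z)^{-\kappa-3}$.

Since $\eps/(2\vartheta)\ge\eps\kappa$ is large, the fundamental lemma of the sieve (see~\cite[Chapter~6]{IwKo}) yields $\gg A/\log z$ pairs for which $\ell-1$ has no odd prime factor less than $z^\vartheta$. Each $\ell$ lies in $O(1)$ pairs. Take $v$ to be the largest power of $2$ dividing $\ell-1$, and discard the $O(z^{2/3})$ primes with $v>z^{1/3}$.
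\end{proof}

Choose $\ell$ uniformly among the odd primes up to $z$, and let $p_1\ge p_2\ge\cdots$ be the prime factors of $\ell-1$, listed with multiplicity and followed by ones. The \emph{Poisson--Dirichlet law for shifted primes} states that, as $z\to\infty$, the finite-dimensional distributions of $(\log p_i/\log(\ell-1))_{i\ge1}$ converge to those of the decreasing rearrangement of
$$
1-U_1,\quad U_1(1-U_2),\quad U_1U_2(1-U_3),\quad\ldots,
$$
where the $U_i$ are independent and uniform on $(0,1)$.

\begin{lemma}\label{lem:PD}
If this law holds, then $(\kappa,1/(\kappa+1))$ is admissible for every $\kappa\ge2$.
\end{lemma}

\begin{proof}
With positive probability, the first $\kappa$ terms of the displayed sequence all exceed $1/(\kappa+\frac12)$. Hence $p_\kappa>(\ell-1)^{1/(\kappa+1/2)}$ for a positive proportion of the primes $\ell\le z$. If also $\ell>z/\log z$ and $z$ is large, then $p_\kappa\ge z^{1/(\kappa+1)}$. So~\eqref{eq:adm} holds with $\nu=\kappa$ and $v\le z^{1/(\kappa+1)}$.
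\end{proof}

\section{Auxiliary polynomials}

\subsection{Products that are not squares}

\begin{lemma}\label{lem:nonsq}
Let $k\ge1$, and let $(e_1,m_1),\ldots,(e_k,m_k)$ be distinct pairs of integers with all $m_i\ge1$. Then the polynomial $\prod_{i=1}^kF(g^{e_i}T^{m_i})$ has a simple root.
\end{lemma}

\begin{proof}
Let $\Xi=\{z/|z|:F(z)=0\}$, a finite nonempty set of algebraic numbers. We first find $m\in\{m_1,\ldots,m_k\}$ and $\zeta$ on the unit circle such that
\begin{equation}\label{eq:ray}
\zeta^m\in\Xi,\qquad\text{but}\qquad\zeta^{m_i}\notin\Xi\quad\text{whenever }m_i\ne m.
\end{equation}

If $\Xi$ does not consist of roots of unity, take $\xi\in\Xi$ of largest logarithmic Weil height. This height is positive by Kronecker's theorem. Let $m=\min m_i$, and choose $\zeta$ with $\zeta^m=\xi$. For $m_i>m$, the height of $\zeta^{m_i}$ is $m_i/m$ times that of $\xi$, so~\eqref{eq:ray} holds.

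Otherwise, take $\xi\in\Xi$ of largest order $w$, and let $m=\max m_i$. Since $(\ZZ/mw\ZZ)^*$ maps onto $(\ZZ/w\ZZ)^*$, there is a root of unity $\zeta$ of order $mw$ with $\zeta^m=\xi$. For $m_i<m$, the order of $\zeta^{m_i}$ is at least $mw/m_i>w$, so~\eqref{eq:ray} holds again.

By~\eqref{eq:ray}, the factors that vanish somewhere on the ray $\zeta\RR_{>0}$ are exactly those with $m_i=m$, and these have distinct $e_i$. The root on this ray that is farthest from the origin therefore belongs to just one factor, namely the one among these with least $e_i$. That factor is separable, because $F$ is separable and $F(0)\ne0$.
\end{proof}

\subsection{The main construction}

A \emph{$(B,\eta)$-representation of rank $r$} of integers $n_1,\ldots,n_k$ is a system of equations
$$
n_i=e_i+\ba_i\cdot\bt\qquad(1\le i\le k),
$$
with $e_i\in\ZZ$, $\bt\in\ZZ^r$ and nonzero $\ba_i=(a_{i1},\ldots,a_{ir})\in\ZZ_{\ge0}^r$, such that for all $i,j$,
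\begin{equation}\label{eq:rep}
t_j\ge\eta^{-1},\qquad0\le e_i\le\eta\,\ba_i\cdot\bt,\qquad\ba_i\cdot\bt\le Bt_j\quad\text{if }a_{ij}\ne0.
\end{equation}
Here $B\ge1$ is an integer and $\eta>0$. We then put $\bx=(g^{t_1},\ldots,g^{t_r})$, and we call $w(\mu)=\mu\cdot\bt$ the \emph{weight} of a monomial with exponent $\mu$.

\begin{lemma}\label{lem:aux}
Given $k,r,B\ge1$, there are effective constants $K\in\ZZ_{\ge1}$, $C\ge1$ and $\eps,\eta_0\in(0,1)$, depending only on $f,g,k,r,B$, with the following property. Suppose that the distinct integers $n_1,\ldots,n_k$ have a $(B,\eta)$-representation of rank $r$ with $\eta\le\eta_0$, and that $F(g^{n_1})\cdots F(g^{n_k})$ is a square in $\QQ$. Put $D=K\max_jt_j$. Then there is a nonzero $R\in\ZZ[X_1,\ldots,X_r]$ such that
\begin{itemize}
\item[(a)] all monomials of $R$ have weight at most $3D$, and $\log\|R\|\le C\eta D$;
\item[(b)] $\partial^\nu R(\bx)=0$ whenever $w(\nu)\le\eps D$.
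\end{itemize}
\end{lemma}

\begin{proof}
In this proof the implied constants are effective and depend on $f,g,k,r,B$, but not on $K,\eps,\eta$. We take $K$ large and $\eps,\eta_0$ small. By~\eqref{eq:rep} we have $|\mu|\le\eta w(\mu)$, $\eta D\ge1$ and $a_{ij}\le B$.

\smallskip
\emph{Step 1: the expansion at the origin.}
Let $c=4b$, and let $\psi(X)=\sum_l\psi_lX^l$ be the square root of $F(X)$ with $\psi_0=1$. Since $F(cX)\in1+4X\ZZ[X]$ and $\sqrt{1+4X}\in\ZZ[[X]]$, we have $c^l\psi_l\in\ZZ$. Also $|\psi_l|\le\exp(O(l))$. Put
$$
\Delta(\bX)=\prod_{i=1}^kF(g^{e_i}\bX^{\ba_i}),\qquad
\Phi(\bX)=\prod_{i=1}^k\psi(g^{e_i}\bX^{\ba_i})=\sum_\mu\phi_\mu\bX^\mu,
$$
so that $\Phi^2=\Delta$. The coefficient $\phi_\mu$ is the sum of $\prod_i\psi_{l_i}g^{e_il_i}$ over the solutions of $\sum_il_i\ba_i=\mu$. Every solution satisfies $\sum_il_i\le|\mu|$ and $\sum_ie_il_i\le\eta w(\mu)$. Hence
\begin{equation}\label{eq:phi}
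c^{|\mu|}\phi_\mu\in\ZZ,\qquad|\phi_\mu|\le\exp(O(\eta w(\mu))).
\end{equation}

\smallskip
\emph{Step 2: the polynomial $R$.}
Fix $\rho\in(0,1)$ so close to $1$ that $g_+^\rho>g_-$ for every factorization $g=g_+g_-$ into positive integers with $g_+>g_-$. Then fix $\delta\in(0,1)$ so small that
\begin{equation}\label{eq:delta}
(1+\rho\delta)^r-(1-\delta)^r<2\left(1-(1-\delta)^r\right).
\end{equation}
This is possible because, as $\delta\to0$, the two sides are asymptotic to $(1+\rho)r\delta$ and $2r\delta$. Put
$$
D_+=(1+\rho\delta)D,\qquad D_-=(1-\delta)D.
$$

We look for $P_0,P_1\in\ZZ[\bX]$, not both zero, whose monomials have weights in $(D_-,D]$ and for which $P_0+P_1\Phi$ has no term with weight in $(D_-,D_+]$. This is a homogeneous linear system in the coefficients of $P_0$ and $P_1$. The number of monomials of weight at most $T$ lies between
$$
\frac{T^r}{r!\,t_1\cdots t_r}\qquad\text{and}\qquad\frac{(T+rD/K)^r}{r!\,t_1\cdots t_r}.
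$$
Let $U$ be the number of unknowns and $V$ the number of equations. By~\eqref{eq:delta}, for all large $K$ the ratio $U/V$ exceeds a constant that is greater than $1$ and independent of $K$. Moreover $U\le2(1+\eta D)^r$.

Multiply the equation belonging to $\bX^\mu$ by $c^{|\mu|}$. By~\eqref{eq:phi}, the system then has integer coefficients bounded by some $A=\exp(O(\eta D))$. Siegel's lemma~\cite[Lemma~2.9.1]{BoGu} gives a nonzero integer solution bounded by $(UA)^{V/(U-V)}$. Thus
\begin{equation}\label{eq:P}
\|P_0\|+\|P_1\|\le\exp(O(\eta D)),
\end{equation}
and for each choice of sign,
\begin{equation}\label{eq:order}
\text{every term of $P_0\pm P_1\Phi$ has weight greater than $D_\pm$.}
\end{equation}

Define
$$
R=b^k\left(P_0^2-P_1^2\Delta\right)\in\ZZ[\bX].
$$
If $R=0$, then $\Delta$ is the square of a polynomial, and so is $\Delta(T^{t_1},\ldots,T^{t_r})$. This contradicts Lemma~\ref{lem:nonsq}, since the pairs $(e_i,\ba_i\cdot\bt)$ have distinct sums $n_i$. Hence $R\ne0$. The monomials of $\Delta$ have weight at most $dkBD/K\le D$, and $\|b^k\Delta\|\le\exp(O(\eta D))$. Together with~\eqref{eq:P}, this proves (a).

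\smallskip
\emph{Step 3: the expansion at $\bx$.}
An asterisk will denote the substitution $X_j=g^{t_j}(1+Z_j)$. By hypothesis $\Delta(\bx)=y^2$ with $y\in\QQ$, and then $b^ky\in\ZZ$. As $n_i\ge1/\eta_0$ is large, we have $|F(g^{n_i})|\asymp g^{dn_i}$. Hence $y\ne0$ and $|y|\le\exp(O(D/K))$. The square root of $\Delta^*$ in $\QQ[[\bZ]]$ with constant term $y$ is
\begin{equation}\label{eq:Y}
Y(\bZ)=y\prod_{i=1}^k\left(1+\frac{W_i(\bZ)}{bF(g^{n_i})}\right)^{1/2},
\end{equation}
where
$$
W_i(\bZ)=bF\Bigl(g^{n_i}\prod_j(1+Z_j)^{a_{ij}}\Bigr)-bF(g^{n_i})\in\ZZ[\bZ].
$$
Let
$$
E=P_0^*+P_1^*Y=\sum_\nu E_\nu\bZ^\nu.
$$
We have $R^*=b^kE\cdot(P_0^*-P_1^*Y)$, and the coefficient of $\bZ^\nu$ in $R^*$ is $\bx^\nu\partial^\nu R(\bx)/\nu!$. So (b) follows once we show, for a suitable sign of $y$, that $E_\nu=0$ whenever $w(\nu)\le\eps D$.

The polynomial $W_i$ has no constant term and involves only those $Z_j$ with $a_{ij}\ne0$. Put
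$$
q_j=4\prod_{i:\,a_{ij}\ne0}|bF(g^{n_i})|.
$$
On replacing each $Z_j$ by $q_jZ_j$, every radicand in~\eqref{eq:Y} takes the form $1+4W$, where $W\in\ZZ[\bZ]$ has no constant term. Therefore
$$
I_\nu=b^kq_1^{\nu_1}\cdots q_r^{\nu_r}E_\nu\in\ZZ.
$$
By~\eqref{eq:rep} we have $n_i\le2Bt_j$ whenever $a_{ij}\ne0$, so $\log q_j\ll t_j$. This is where the product structure of $\Delta$ is needed.

Each radicand in~\eqref{eq:Y} is a polynomial with constant term $1$ whose degree and coefficients are $O(1)$. By Cauchy's estimate, the coefficient of $\bZ^\nu$ in $Y$ is at most $|y|\exp(O(|\nu|+1))$ in absolute value. Also $\|P_l^*\|\le\|P_l\|g^D2^{\eta D}$ for $l=0,1$. For $w(\nu)\le\eps D$ we obtain
\begin{equation}\label{eq:upper}
|I_\nu|\le g^D\exp\left(O\left((\eta+\eps+K^{-1})D\right)\right).
\end{equation}

\smallskip
\emph{Step 4: the primes dividing $g$.}
Let $p\mid g$. We may assume that $v_p(g)-\eta v_p(c)\ge\frac12$. All coefficients of $(c^{-|\mu|}\bX^\mu)^*$ have valuation at least
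\begin{equation}\label{eq:val}
w(\mu)\left(v_p(g)-\eta v_p(c)\right).
\end{equation}
Hence the substitution extends, by $p$-adic convergence, to a ring homomorphism
$$
\ZZ[[X_1/c,\ldots,X_r/c]]\longrightarrow\ZZ_p[[\bZ]].
$$
It sends $\Phi$ to a square root of $\Delta^*$, that is, to $Y$ or $-Y$.

Let $g_\pm$ be the product of $p^{v_p(g)}$ over the primes $p\mid g$ for which the image of $\Phi$ is $\pm Y$. The integers $g_+$ and $g_-$ are coprime and their product is $g>1$, so they are unequal. We choose the sign of $y$ so that $g_+>g_-$.

For $p\mid g_\pm$, the series $E$ is the image of $P_0\pm P_1\Phi$. By~\eqref{eq:order} and~\eqref{eq:val},
$$
v_p(I_\nu)\ge v_p(E_\nu)\ge D_\pm\left(v_p(g)-\eta v_p(c)\right).
$$
If $I_\nu\ne0$, it follows that
$$
|I_\nu|\ge g_+^{D_+}g_-^{D_-}c^{-2\eta D}=g^D\left(g_+^\rho/g_-\right)^{\delta D}c^{-2\eta D}.
$$
The ratio $g_+^\rho/g_-$ is one of finitely many numbers greater than $1$. So for $K$ large and $\eps,\eta_0$ small, this lower bound is incompatible with~\eqref{eq:upper}. Hence $E_\nu=0$ whenever $w(\nu)\le\eps D$, and (b) follows.
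\end{proof}

\section{The proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

All constants in this proof are effective and depend only on $f$ and $g$. Suppose that $n<m$ and $s(n)=s(m)$. We claim that $n\ll1$, so we may assume that $n$ is large. By Lemma~\ref{lem:red}, $F(g^n)F(g^m)$ is a square.

Apply Lemma~\ref{lem:aux} to the $(1,1/n)$-representation of rank two given by
$$
\bt=(n,m),\qquad\ba_1=(1,0),\qquad\ba_2=(0,1),\qquad e_1=e_2=0.
$$
We have $D=Km$, and we obtain a polynomial $R$ with $\log\|R\|\le CD/n$. Put $d_j=\lceil3D/t_j\rceil$. Then $R$ has degree at most $d_j$ in $X_j$, and $3D\le d_jt_j\le4D$. If $\partial^\nu R(\bx)\ne0$, then
$$
\frac{\nu_1}{d_1}+\frac{\nu_2}{d_2}\ge\frac{w(\nu)}{4D}>\frac\eps4.
$$
So the conclusion of Lemma~\ref{lem:Roth} fails for $\sigma=(\eps/16)^2$. The second hypothesis of that lemma holds for large $n$, because
$$
d_j\log g^{t_j}\ge3D\log g\qquad\text{and}\qquad\log\|R\|+8d_1\le(C+32)D/n.
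$$
Therefore $d_2>\sigma d_1$, which gives $m\ll n$.

It follows that $D\ll n$, so that $\deg R\ll1$ and $\|R\|\ll1$. Since $R(g^n,g^m)=0$, Lemma~\ref{lem:two} gives bounded integers $v_1,v_2$, not both zero, with $|v_1n+v_2m|\ll1$. As $n$ is large, they are both nonzero and have opposite signs. Put
$$
a_1=|v_2|,\qquad a_2=|v_1|,\qquad t=\lfloor\min\{n/a_1,m/a_2\}\rfloor.
$$
Then, for some constant $C_1\ge1$,
$$
n=e_1+a_1t,\qquad m=e_2+a_2t,\qquad0\le e_1,e_2\le C_1.
$$
This is a $(B,C_1/t)$-representation of rank one with $B\ll1$, and $t\gg n$ is large. A second application of Lemma~\ref{lem:aux} gives a nonzero $R_1\in\ZZ[X]$ with $\|R_1\|\ll1$ and $R_1(g^t)=0$. Hence $g^t\le\|R_1\|\ll1$, and so $n\ll1$, as claimed.

Now $|s(m)|=|s(n)|\ll1$, and Lemma~\ref{lem:Baker} gives $m\ll1$. The same lemma bounds those $m$ for which $s(m)=1$. This proves the theorem.

\subsection{Proof of Theorem~\ref{thm:indep}}

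We first prove the following assertion for each $k\ge1$.
\begin{quote}
$(*)$\quad If $n_1<\cdots<n_k$ and $n_1$ is sufficiently large in terms of $f,g,k$, then $F(g^{n_1})\cdots F(g^{n_k})$ is not a square in $\QQ$.
\end{quote}
Suppose that there is a sequence of counterexamples with $n_1\to\infty$. Limits below are taken along this sequence, and implied constants may depend on it.

After passing to a subsequence, each ratio $n_{i+1}/n_i$ has a limit in $[1,\infty]$. Cut $\{1,\ldots,k\}$ into consecutive intervals $I_1,\ldots,I_L$ at the places where this limit is infinite. For $i\in I_h$, let $\lambda_i=\lim n_i/n_{\min I_h}$, and put $T_h=\min_{i\in I_h}n_i/\lambda_i$. Then
$$
T_1\to\infty,\qquad T_{h+1}/T_h\to\infty,\qquad 0\le n_i-\lambda_iT_h=o(T_h)\quad(i\in I_h).
$$

By Lemma~\ref{lem:basis}, for each $h$ there are $\QQ$-linearly independent positive reals $\omega_j$, $j\in J_h$, and positive integers $a_{ij}$ such that
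$$
\lambda_i=\sum_{j\in J_h}a_{ij}\omega_j\qquad(i\in I_h).
$$
Choose the labels so that $J_1,\ldots,J_L$ partition $\{1,\ldots,r\}$, and set $a_{ij}=0$ if $i\in I_h$ and $j\notin J_h$. Put $t_j=\lfloor\omega_jT_h\rfloor$ for $j\in J_h$, and $e_i=n_i-\ba_i\cdot\bt$. Then $0\le e_i=o(T_h)$ for $i\in I_h$. We thus have a $(B,\eta)$-representation with $B$ and $r$ fixed and $\eta\to0$.

Lemma~\ref{lem:aux} provides a polynomial $R$. Its degree in the variables of $J_h$ is at most
$$
d_h=\Bigl\lceil3D/\min_{j\in J_h}t_j\Bigr\rceil\asymp D/T_h.
$$
Since $d_ht_j\ll D$ for $j\in J_h$, part (b) shows that the index of $R$ at $\bx$ is bounded below by a positive constant. Moreover,
$$
d_h/d_{h+1}\to\infty\qquad\text{and}\qquad d_1+\log\|R\|=o(D).
$$
Consequently, for some $h$ there is a nonzero $G\in\ZZ[X_j:j\in J_h]$ with
$$
G(\bx)=0,\qquad\deg G\ll1,\qquad\log\|G\|=o(T_h).
$$
Indeed, if $L\ge2$ this follows from Lemma~\ref{lem:prod}. If $L=1$, then $D\asymp T_1$ and we can take $G=R$.

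Lemma~\ref{lem:two} now gives $\sum_{j\in J_h}v_jt_j=o(T_h)$ with bounded integers $v_j$, not all zero. On a further subsequence, $h$ and the $v_j$ are constant. Dividing by $T_h$ and taking the limit, we get $\sum_{j\in J_h}v_j\omega_j=0$. This contradiction proves~$(*)$.

By $(*)$ and Lemma~\ref{lem:red}, there is an integer $n^*=n^*(f,g,k)$ such that $\prod_{n\in I}u(n)$ is not a square for any nonempty set $I$ of integers greater than $n^*$ with $|I|$ even and $|I|\le2k$.

Fix $s$, and suppose that $I$ and $I'$ are $k$-element sets for which $s\prod_{n\in I}u(n)$ and $s\prod_{n\in I'}u(n)$ are nonzero squares. Their symmetric difference has even cardinality at most $2k$, and the product of $u(n)$ over it is a square. Hence $I=I'$ whenever $I\cap[1,n^*]=I'\cap[1,n^*]$. So there are at most $2^{n^*}$ such sets, which is the first assertion. The second follows from the first, applied with $s=1$ to tuples of each length up to $k$.

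\subsection{Proof of Theorem~\ref{thm:av}}

Let $\cN$ be the set of all $n\ge1$ with $|s(n)|\le S$, so that $\cQ_u(M,N;S)\le|\cN|$. We show that for every admissible pair $(\kappa,\vartheta)$,
\begin{equation}\label{eq:gen}
|\cN|\le S^{1-(\kappa-1)\vartheta+o(1)}\qquad(S\to\infty).
\end{equation}
By Lemma~\ref{lem:BV}, $(\kappa-1)\vartheta$ can be taken arbitrarily close to $\frac12$, so this implies the theorem.

Fix $\eps\in(0,\vartheta/3)$, and let implied constants depend also on $\kappa,\vartheta,\eps$. Define $z$ and $y$ by
$$
\log S=z^{\vartheta-\eps},\qquad y=z^{\vartheta-2\eps}.
$$
Let $\cL$ be the set of odd primes $\ell\le z$ that satisfy~\eqref{eq:adm}, divide neither $g$ nor the leading coefficient of $f$, and have $\tau_\ell>z^{1/3}$. The primes with $\tau_\ell\le z^{1/3}$ divide $\prod_{\tau\le z^{1/3}}(g^\tau-1)$, so there are $O(z^{2/3})$ of them. Thus $|\cL|=z^{1+o(1)}$. By~\eqref{eq:adm}, for each $\ell\in\cL$ the order $\tau_\ell$ has a prime factor $p\ge z^\vartheta$.

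Call $n\in\cN$ \emph{exceptional} if at least half of the primes in $\cL$ divide $u(n)$. We claim that at most $2\deg f$ elements are exceptional. By Lemma~\ref{lem:Baker}, the difference of two distinct elements $n,n'\in\cN$ has $O(\log S)$ prime factors. If $\ell\in\cL$ and $g^n\equiv g^{n'}\pmod\ell$, then $\ell\equiv1\pmod p$ for one of these factors $p\ge z^\vartheta$. The number of such $\ell$ is
$$
O(z^{1-\vartheta}\log S)=O(z^{1-\eps})=o(|\cL|).
$$
So, given $2\deg f+1$ exceptional elements $n$, the powers $g^n$ would be pairwise incongruent modulo all but $o(|\cL|)$ primes of $\cL$. Each such prime divides at most $\deg f$ of the corresponding values $u(n)$. This gives $(\deg f+\frac12)|\cL|\le(\deg f+o(1))|\cL|$, which is false for large $S$. The claim follows.

Next we sort the primes in $\cL$. For $\ell\in\cL$, let $p_1\ge\cdots\ge p_\nu$ be all the prime factors of $\ell-1$ that are at least $y$, with multiplicity. Then $\kappa\le\nu\ll1$. Define the \emph{type} of $\ell$ to be
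$$
(j_1,\ldots,j_\nu)=\left(\lfloor p_1/y\rfloor,\ldots,\lfloor p_\nu/y\rfloor\right).
$$
These are positive integers whose product is at most $zy^{-\kappa}$, so there are at most $z^{1+o(1)}y^{-\kappa}$ types. To each type attach the modulus
$$
t=\prod_pp^{\lfloor\log z/\log p\rfloor},
$$
where $p$ runs over the primes in $[1,y)\cup\bigcup_i[j_iy,(j_i+1)y)$. Then $\ell-1\mid t$ for every $\ell$ of that type, and $\log t\ll y\log z=o(\log S)$.

For each nonexceptional $n\in\cN$, choose a type that contains at least $y^\kappa z^{o(1)}$ primes not dividing $u(n)$. This is possible by the pigeonhole principle. Write $s(n)=s_0s'$, where $s_0\in\{\pm1,\pm2\}$ and $s'$ is odd and positive. Classify $n$ by the chosen type, by its residue modulo the corresponding $t$, and by $s_0$. There are $S^{o(1)}$ classes.

Fix a nonempty class, and let $\cA$ be the set of values of $s'$ on it. For every $\ell$ of the chosen type, $u(n)$ is constant modulo $\ell$ on the class. If $\ell\nmid u(n)$, then $(\frac{s(n)}\ell)=(\frac{u(n)}\ell)\ne0$. So there is a set $\cG\subseteq\cL$ with $|\cG|\ge y^\kappa z^{o(1)}$ such that, for each $\ell\in\cG$, the symbol $(\frac{s'}\ell)$ is nonzero and constant on $\cA$.

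Let $J=\lfloor\log S/\log z\rfloor$. Then $J\le z^{\vartheta-\eps}\le|\cG|$ for large $S$. Every product $q$ of $J$ distinct primes from $\cG$ satisfies $q\le S$ and $|\sum_{s'\in\cA}(\frac{s'}q)|=|\cA|$. The number of these products is
$$
\binom{|\cG|}J\ge\left(\frac{|\cG|}J\right)^J\ge S^{(\kappa-1)\vartheta-2\kappa\eps+o(1)}.
$$
Lemma~\ref{lem:HB} therefore gives
$$
|\cA|\le S^{1-(\kappa-1)\vartheta+2\kappa\eps+o(1)}.
$$
By Theorem~\ref{thm:main}, the class has $O(|\cA|)$ elements. Summing over the classes and letting $\eps\to0$, we obtain~\eqref{eq:gen}.

\subsection{Proof of Theorem~\ref{thm:avPD}}

By Lemma~\ref{lem:PD} we may take $\vartheta=1/(\kappa+1)$ in~\eqref{eq:gen}. This gives $\cQ_u(M,N;S)\le S^{2/(\kappa+1)+o(1)}$ for every $\kappa\ge2$, and the theorem follows.

\end{document}
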